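\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Zs}{\mathbb Z^3_*}
\newcommand{\Sph}{\mathbb S^2}
\newcommand{\LL}{\mathcal L}
\newcommand{\DD}{\mathcal D}
\newcommand{\Av}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\jp}[1]{\langle #1\rangle}

\begin{document}

\begin{center}
{\LARGE\bfseries Landau damping of unstable Vlasov-Poisson plasmas by an open-loop magnetic field}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
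\end{center}

\begin{abstract}
A homogeneous plasma can fail to relax for two reasons: it may have growing modes, and perturbations of finite regularity may produce long chains of echoes. We prove that a magnetic field fixed in advance removes both obstructions for the Vlasov-Poisson system on the three dimensional torus. If the equilibrium satisfies Penrose's condition in one single direction, as two-stream equilibria do, an explicit spatially uniform field yields nonlinear Landau damping for all perturbations that are small in a Sobolev space. For every positive, smooth and rapidly decaying equilibrium, the same holds after finitely many helical pulses which rearrange the directions of the velocities.
\end{abstract}

\section{Introduction}

On the torus $\TT^3=\RR^3/2\pi\ZZ^3$, a collisionless plasma with a neutralizing background is described by the Vlasov-Poisson system
\begin{equation}\label{VP}
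\begin{cases}
\partial_t f+v\cdot\partial_x f+E_f\cdot\partial_v f=0,\\
E_f=-\partial_x\psi,\qquad -\Delta\psi=\rho_f-\bar\rho_f,\\
\rho_f(t,x)=\int f(t,x,v)\dd v.
\end{cases}
\end{equation}
The unknown $f$ is the phase space density of the particles, $E_f$ is the electric field they generate, and $\bar\rho_f$ is the mean of $\rho_f$ over $\TT^3$. Every function $\mu=\mu(v)$ is an equilibrium. Its linear stability is decided by a criterion of O.~Penrose \cite{penrose}, which has to be checked in the direction of every wave vector.

If the criterion holds, small perturbations undergo \emph{Landau damping}: the field decays and $f$ scatters to a free motion. This was proved by C.~Mouhot and C.~Villani \cite{mv} for analytic and certain Gevrey perturbations, and later extended down to the Gevrey-3 class \cite{bmm1,gnr,ipww}. The high regularity is needed to control plasma echoes, and J.~Bedrossian \cite{bed-echo} showed that the theory does not in general extend to Sobolev perturbations; see also \cite{lin-zeng}. Results in Sobolev spaces rely on an additional mechanism, such as a finite number of interacting modes \cite{faou-rousset}, collisions \cite{bed-coll} or dispersion in the whole space \cite{bmm2}. If the criterion fails, as it may for two counter-streaming beams, the equilibrium can be nonlinearly unstable \cite{guo-strauss}.

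We now let a prescribed magnetic field $B=B(t,x)$ act on the plasma:
\begin{equation}\label{VPB}
\partial_t f+v\cdot\partial_x f+(E_f+v\times B)\cdot\partial_v f=0,\qquad f|_{t=0}=\mathring f.
\end{equation}
The problem we address is to find \emph{one field $B$, depending only on $\mu$, such that the electric field of every solution starting near $\mu$ stays small and decays}. Such a control is called open-loop, as it uses no information on the perturbation.

Optimal control of \eqref{VPB} on finite time intervals was studied analytically by P.~Knopf \cite{knopf} and numerically, for instance, in \cite{albi}. Controllability by particle sources is treated in \cite{glass,ghk}. The suppression of kinetic instabilities by external fields is the subject of \cite{elwy,elmy,lu-wang,yoo-hu}, where the control is computed from the perturbation or from observations of the state. A constant magnetic field does not solve the problem in general, since it leaves the modes orthogonal to it undamped \cite{bed-wang}. We are not aware of an earlier nonlinear damping theorem for an unstable equilibrium under an open-loop magnetic field. We will prove the following:
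\begin{itemize}
\item Suppose that $\mu$ satisfies Penrose's condition in \emph{one} direction. Then there are a unit vector $e$ and numbers $a,\omega,\delta$ such that the field
\begin{equation}\label{FIELD}
B(t)=\Big(a\omega\cos(\omega t)-\frac{\delta}{2}(1+t)^{-3/2}\Big)e
\end{equation}
produces nonlinear Landau damping for all perturbations that are small in a weighted space $H^{17}$ (Theorem~\ref{MAIN} and Corollary~\ref{COR}).
\item If $\mu$ is already linearly stable, one may take $a=0$ and $\delta$ arbitrarily small. Thus a weak field that is integrable in time suffices for damping in a Sobolev space (Corollary~\ref{COR}).
\item For \emph{every} positive, smooth and rapidly decaying $\mu$, the problem is solved by finitely many helical pulses followed by a field of the form \eqref{FIELD} (Theorem~\ref{ALL}).
\end{itemize}

The two terms in \eqref{FIELD} have different tasks. The oscillating term multiplies the mean motion across $e$ by the Bessel factor $J_0(a)$, as in the dynamic localization of D.~Dunlap and V.~Kenkre \cite{dunlap}. If this factor is small, all long waves probe $\mu$ almost in the direction $e$. The decaying term bends the paths of the Fourier modes, so that the resonances behind the echoes are missed. That strong echoes require collinear wave vectors was exploited by J.~Bedrossian, N.~Masmoudi and C.~Mouhot \cite{bmm2}, and our hierarchy of norms follows \cite{bmm1,bmm2}. The pulse sequence resembles a spin echo sequence \cite{hahn}.

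The scope of the results should be kept in mind. As usual for \eqref{VPB}, the electric field induced by the variation of $B$ is neglected. Under \eqref{FIELD} the solution stays close to $\mu$ in a frame that rocks about the axis $e$. In Theorem~\ref{ALL} it ends up close to a rearrangement of $\mu$ with the same distribution of speeds. We do not know whether uniform fields alone suffice when $\mu$ is unstable in all directions.

\section{Notation and preliminaries}

We write $\Zs=\ZZ^3\setminus\{0\}$, $\jp{v}=(1+|v|^2)^{1/2}$ and $\jp{k,\eta}=(1+|k|^2+|\eta|^2)^{1/2}$. All distribution functions are real-valued. Fourier transforms are defined by
\[
\hat g(k,\eta)=\frac1{(2\pi)^3}\iint \mathrm e^{-ik\cdot x-i\eta\cdot v}g\dd x\dd v,\qquad
\hat\mu(\eta)=\int \mathrm e^{-i\eta\cdot v}\mu\dd v.
\]
For an integer $r\ge0$, let $X^r$ be the space of functions on $\TT^3\times\RR^3$ with finite norm
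\[
\|g\|_r^2:=\sum_{|\alpha|\le r}\|\jp{v}^2\partial^\alpha_{x,v}g\|_{L^2}^2 .
\]
By Plancherel's theorem and Sobolev's inequality,
\begin{equation}\label{PLANCH}
\sum_k\sup_\eta\,\jp{k,\eta}^{2r}|\hat g(k,\eta)|^2\le C\sum_k\big\|\jp{k,\cdot}^r\hat g(k,\cdot)\big\|_{H^2(\RR^3)}^2\le C\|g\|_r^2 .
\end{equation}
From now on an integer $N\ge17$ is fixed, and $\sigma:=N-1$. By a solution we mean a classical solution that is locally bounded in time with values in $X^N$.

\begin{definition}\label{STAB}
Let $\mu$ be a Schwartz function. For $n\in\Sph$ and $\operatorname{Re}\lambda\ge0$ we put
\[
\LL_\mu(n,\lambda):=\int_0^\infty \mathrm e^{-\lambda\tau}\,\tau\,\hat\mu(\tau n)\dd\tau .
\]
We call $n$ a \textbf{stable direction} of $\mu$ if $|k|^2+\LL_\mu(n,\lambda)\neq0$ for all $k\in\Zs$ and $\operatorname{Re}\lambda\ge0$.
\end{definition}

In this notation, Penrose's condition for \eqref{VP} reads
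\begin{equation}\label{PEN}
|k|^2+\LL_\mu(k/|k|,\lambda)\ne0,\qquad k\in\Zs,\ \operatorname{Re}\lambda\ge0.
\end{equation}
The following facts are classical; compare \cite{penrose,mv}.

\begin{lemma}\label{LSTAB}
Let $\mu$ be a Schwartz function.
\begin{itemize}
\item[\textnormal{(a)}] $\LL_\mu$ is bounded. If $n$ is stable, then $\inf_{k,\lambda}\big||k|^2+\LL_\mu(n,\lambda)\big|>0$. The set of stable directions is open and invariant under $n\mapsto-n$.
\item[\textnormal{(b)}] If the marginal $\mu_n(u):=\int_{v\cdot n=u}\mu$ is even and $u\mu_n'(u)<0$ for $u\neq0$, then $n$ is stable. In particular, all directions are stable if $\mu$ is radial and positive.
\end{itemize}
\end{lemma}

\begin{proof}
\textit{Item} (a): Boundedness is clear. The function $\LL_\mu(n,\cdot)$ is continuous and vanishes at infinity. Its values together with $0$ therefore form a compact set, which for stable $n$ has positive distance from $\{-|k|^2:k\in\Zs\}$. Moreover, $\LL_\mu$ is continuous in $n$ uniformly in $\lambda$, and $\LL_\mu(-n,\lambda)$ is the complex conjugate of $\LL_\mu(n,\bar\lambda)$.

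\textit{Item} (b): For $\operatorname{Re}\lambda>0$ and $\zeta=i\lambda$ we have
\[
\LL_\mu(n,\lambda)=-\int\frac{\mu_n'(u)}{u-\zeta}\dd u=\int\frac{-u\mu_n'(u)}{u^2-\zeta^2}\dd u .
\]
This number is real only if $\zeta^2<0$, and then it is positive. Its boundary value at a real $\zeta\ne0$ has imaginary part $-\pi\mu_n'(\zeta)\neq0$, and its boundary value at $\zeta=0$ is positive. Hence $n$ is stable. For radial $\mu$ one has $\mu_n'(u)=-2\pi u\,\mu(un)$.
\end{proof}

\section{Uniform fields and their characteristic flow}

\subsection{Admissible fields and moving coordinates}

Recall that $J_0(a)=\frac1{2\pi}\int_0^{2\pi}\cos(a\sin\tau)\dd\tau$ lies in $[-1,1]$ and has isolated real zeros, the first positive one being $2.404\dots$

\begin{definition}\label{ADM}
A vector $e\in\Sph$ is called \textbf{Diophantine} if there is $\gamma>0$ such that $|n\times e|\ge\gamma/|n|$ for all $n\in\Zs$. The field \eqref{FIELD} is called \textbf{admissible} if $e$ is Diophantine, $j:=J_0(a)\neq0$, $\omega\ge1$ and $0<\delta\le\frac12$.
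\end{definition}

Almost every $e$ is Diophantine, because the vectors violating the inequality for a given $n$ cover an area of at most $C\gamma^2|n|^{-4}$.

Let an admissible field be given. We write $\Omega v:=v\times e$ and $\Pi:=I-e\otimes e$, so that
\[
\mathrm e^{\phi\Omega}=e\otimes e+\cos\phi\;\Pi+\sin\phi\;\Omega
\]
is a rotation about $e$. The mean of $\mathrm e^{-a\sin\tau\,\Omega}$ over one period is
\[
M:=e\otimes e+j\,\Pi .
\]
This matrix commutes with $\Omega$ and satisfies $|Mk|\ge|j||k|$. We have $B=\theta'e$, where
\[
\theta(t):=a\sin(\omega t)+\vartheta(t),\qquad \vartheta(t):=\delta\big((1+t)^{-1/2}-1\big).
\]
In the absence of an electric field, the characteristics are $x=z+A(t)w$, $v=R(t)w$ with
\[
R(t):=\mathrm e^{\theta(t)\Omega},\qquad A(t):=\int_0^tR(s)\dd s .
\]
In particular $\mu(R(t)^Tv)$ solves \eqref{VPB}. We describe a general solution by its \emph{profile}
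\begin{equation}\label{PROF}
g(t,z,w):=f\big(t,z+A(t)w,R(t)w\big)-\mu(w).
\end{equation}
Since $\partial_v=R(\partial_w-A^T\partial_z)$, the profile satisfies
\begin{equation}\label{GEQ}
\partial_tg+U\cdot\partial_{z,w}g=-U_w\cdot\partial_w\mu,
\end{equation}
where $U=(-AU_w,U_w)$ and $U_w=R^TE_f(t,z+Aw)$. The field $U$ is divergence free in $(z,w)$.

For $k\in\Zs$ we define the \emph{frequency curve} $\eta_k(t):=A(t)^Tk$. The Fourier coefficients of $\rho_f$ and $E_f$ are then $\rho_k(t)=\hat g(t,k,\eta_k(t))$ and $-ik|k|^{-2}\rho_k(t)$. We take the Fourier transform of \eqref{GEQ}, integrate in time and evaluate at $\eta=\eta_k(t)$. This gives
\begin{equation}\label{VOLT}
\rho_k(t)=\hat g(0,k,\eta_k(t))+\int_0^tK_k(t,s)\rho_k(s)\dd s+Q_k(t),
\end{equation}
where, with $\Phi(\xi):=-\xi\,\hat\mu(\xi)$,
\begin{align}
K_k(t,s)&=\frac{\eta_k'(s)}{|k|^2}\cdot\Phi\big(\eta_k(t)-\eta_k(s)\big),\label{KER}\\
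Q_k(t)&=-\sum_{\ell\in\Zs}\int_0^t\rho_\ell(s)\,\frac{\eta_\ell'(s)}{|\ell|^2}\cdot\big(\eta_k(t)-\eta_k(s)\big)\,\hat g\big(s,k-\ell,\eta_k(t)-\eta_\ell(s)\big)\dd s.\label{NONL}
\end{align}

\subsection{The frequency curves}

We have $|\eta_k'|=|k|$. We compare $\eta_k$ with the averaged curve
\[
\bar\eta_k(t):=\int_0^t\mathrm e^{-\vartheta(r)\Omega}Mk\dd r .
\]

\begin{lemma}\label{CURVE}
For all $k\in\Zs$ and $0\le s\le t$ the following holds.
\begin{itemize}
\item[\textnormal{(a)}] $|\eta_k(t)-\bar\eta_k(t)|\le C|k|/\omega$ and $|\bar\eta_k(t)-\bar\eta_k(s)-(t-s)Mk|\le\delta(t-s)|Mk|$.
\item[\textnormal{(b)}] $\jp{t-s}\le C\jp{\eta_k(t)-\eta_k(s)}$ and $C^{-1}|k|\jp t\le\jp{k,\eta_k(t)}\le C|k|\jp t$.
\item[\textnormal{(c)}] For all $\xi\in\RR^3$ and $h\in H^2(\RR^3)$,
\[
\int_0^\infty\jp{\eta_k(t)-\xi}^{-2}\dd t\le\frac C{|k|},\qquad
\int_0^\infty|h(\eta_k(t)-\xi)|^2\dd t\le\frac C{|k|}\|h\|_{H^2}^2 .
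\]
\end{itemize}
The constants in \textnormal{(a)} and \textnormal{(b)} do not depend on $\omega$ or $\delta$.
\end{lemma}

\begin{proof}
\textit{Item} (a): There is a bounded periodic matrix function $Z$ with $Z(0)=0$ and $Z'(\tau)=\mathrm e^{-a\sin\tau\,\Omega}-M$. Hence
\[
\eta_k(t)-\bar\eta_k(t)=\int_0^t\mathrm e^{-\vartheta(r)\Omega}Z'(\omega r)k\dd r .
\]
The first bound follows by integration by parts, as $\int_0^\infty|\vartheta'|=\delta$. The second one follows from $|\mathrm e^{-\vartheta\Omega}-I|\le|\vartheta|\le\delta$.

\textit{Item} (b): By (a) there is $T_1=T_1(j)$ such that
\begin{equation}\label{FAR}
|\eta_k(t)-\eta_k(s)|\ge\tfrac14|j||k|(t-s)\qquad\text{if }t-s\ge T_1 .
\end{equation}
Together with $\eta_k(0)=0$ and $|\eta_k'|=|k|$ this proves (b).

\textit{Item} (c): We claim that the set $I_r:=\{t\ge0:|\eta_k(t)-\xi|\le r\}$ has measure at most $Cr/|k|$. By \eqref{FAR} its diameter is at most $\max\{T_1,8r/(|j||k|)\}$. If the second number is the larger one, we are done. Otherwise we cover $I_r$ by a bounded number of intervals of length $1/\|\theta'\|_\infty$. On each of them $\eta_k'$ turns by an angle of at most $1$, so some fixed component of $\eta_k$ increases with speed at least $|k|/2$. Each interval thus contributes at most $4r/|k|$, which proves the claim.

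The first inequality follows by a dyadic decomposition in $r$. For the second one we tile $\RR^3$ by unit cubes $q$ and use $\sum_q\sup_q|h|^2\le C\|h\|_{H^2}^2$.
\end{proof}

\subsection{Absence of strong resonances}

An echo occurs when the argument $\eta_k(t)-\eta_\ell(s)$ in \eqref{NONL} is small. For $B=0$ it equals $tk-s\ell$ and vanishes at arbitrarily late times for fixed parallel $k$ and $\ell$. The next proposition shows that an admissible field prevents this until the mode $\ell$ is so high that the interaction is harmless.

\begin{proposition}\label{NORES}
For every admissible field there is $C>0$ such that
\begin{equation}\label{NR}
t\le C\,|\ell|^2\,\big\langle k-\ell,\ \eta_k(t)-\eta_\ell(s)\big\rangle^6
\end{equation}
for all $0\le s\le t$ and all $k,\ell\in\Zs$ with $k\ne\ell$.
\end{proposition}

\begin{proof}
Let $m:=\ell-k$, and let $c_0\in(0,\frac1{80}]$ be a small constant to be fixed below. If $|\ell||m|^3>c_0\sqrt t$, there is nothing to prove. We therefore assume
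\begin{equation}\label{LOW}
|\ell||m|^3\le c_0\sqrt t .
\end{equation}
With $\chi(r):=\delta(1+r)^{-1/2}$ we have $\bar\eta_k(t)=\mathrm e^{\delta\Omega}MG(t)k$, where
\[
G(t):=\int_0^t\mathrm e^{-\chi\Omega}\dd r=tI-p(t)\Omega-q(t)\Pi,\qquad
p(t)=\int_0^t\sin\chi,\quad q(t)=\int_0^t(1-\cos\chi).
\]
Put $y:=G(t)k-G(s)\ell$. We will show that
\begin{equation}\label{MISS}
|y|\ge c_1\sqrt t\,|m|^{-2}
\end{equation}
with a constant $c_1>0$ that does not change when $c_0$ is decreased. This suffices. Indeed, $|k|+|\ell|\le3|\ell||m|\le3c_0\sqrt t\,|m|^{-2}$, so Lemma~\ref{CURVE}(a) gives
\[
|\eta_k(t)-\eta_\ell(s)|\ge|j||y|-C(|k|+|\ell|)\ge\tfrac12|j|c_1\sqrt t\,|m|^{-2}
\]
for small $c_0$, and this implies \eqref{NR}. In the proof of \eqref{MISS} we may assume $|y|\le\sqrt t$.

\textit{Step 1 -- The wave vectors are parallel.} Let $y_0:=tk-s\ell=(t-s)k-sm$. Then
\[
y-y_0=\int_s^t(\mathrm e^{-\chi\Omega}-I)k\dd r-\int_0^s(\mathrm e^{-\chi\Omega}-I)m\dd r .
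\]
Using $\chi(r)\le r^{-1/2}$ and $(t-s)|k|\le|y_0|+t|m|$, we obtain
\[
|y-y_0|\le\frac{2(t-s)|k|}{\sqrt t}+2\sqrt t\,|m|\le\frac{2|y_0|}{\sqrt t}+4\sqrt t\,|m| .
\]
Since $t\ge16$ by \eqref{LOW}, it follows that $|y_0|\le10\sqrt t\,|m|$. If $k\times\ell$ were nonzero, we would have $|y_0||\ell|\ge|y_0\times\ell|=t|k\times\ell|\ge t$, contradicting \eqref{LOW}. Hence $k=\kappa n$ and $\ell=\kappa'n$ with $n\in\Zs$ and distinct nonzero integers $\kappa,\kappa'$. We note that
\begin{equation}\label{PAR}
|n|\le|m|,\qquad|\kappa'|\le2|\kappa||m|,\qquad|\kappa t-\kappa's|\le10\sqrt t\,|m| .
\end{equation}

\textit{Step 2 -- The times are separated.} By \eqref{LOW} and \eqref{PAR} we have $|\kappa'|s\ge|\kappa|t/2$. Using also $\kappa(t-s)=(\kappa'-\kappa)s+(\kappa t-\kappa's)$, we find
\begin{equation}\label{SEP}
s\ge\frac t{4|m|}\ge1,\qquad|\kappa|(t-s)\ge s-10\sqrt t\,|m|\ge\frac t{8|m|}.
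\end{equation}

\textit{Step 3 -- The transversal component.} The vector $\Omega n=n\times e$ is orthogonal to $n$ and to $\Pi n$. As $e$ is Diophantine,
\begin{equation}\label{TRANS}
|y|\ge|\kappa p(t)-\kappa'p(s)|\,|n\times e|\ge\frac\gamma{|m|}\,|\kappa p(t)-\kappa'p(s)| .
\end{equation}
With $\varphi(r):=p(r)/r$ we write
\[
\kappa p(t)-\kappa'p(s)=\kappa t\big(\varphi(t)-\varphi(s)\big)+(\kappa t-\kappa's)\varphi(s).
\]
Since $0\le\varphi(s)\le2/\sqrt s$, the last term is at most $40|m|^{3/2}\le40c_0\sqrt t/|m|$ in modulus. For $r\ge1$,
\[
-\varphi'(r)=\frac1{r^2}\int_0^r\big(\sin\chi(u)-\sin\chi(r)\big)\dd u\ge c\,\delta\,r^{-3/2}
\]
with an absolute constant $c>0$. Here we used that the integrand is nonnegative and at least $\chi(r)/14$ for $u\le r/2$. By \eqref{SEP},
\[
|\kappa|t\big(\varphi(s)-\varphi(t)\big)\ge c\,\delta\,\frac{|\kappa|(t-s)}{\sqrt t}\ge\frac{c\,\delta\sqrt t}{8|m|}.
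\]
For small $c_0$, \eqref{TRANS} now yields \eqref{MISS} with $c_1=\min\{1,\gamma c\delta/16\}$.
\end{proof}

\section{The linearized equation}

In this section we solve the Volterra equation with kernel \eqref{KER}. The averaged motion leads to the following variant of \eqref{PEN}:
\begin{equation}\label{AVPEN}
|k|^2+\LL_\mu\big(Mk/|Mk|,\lambda\big)\neq0,\qquad k\in\Zs,\ \operatorname{Re}\lambda\ge0 .
\end{equation}
For $T>0$ let $\|u\|_T:=\|\jp t^\sigma u\|_{L^2(0,T)}$. We identify a kernel $L(t,s)$ with the operator $u\mapsto\int_0^tL(t,s)u(s)\dd s$. By Young's inequality,
\begin{equation}\label{YOUNG}
|L(t,s)|\le b\,\jp{t-s}^{-\sigma-2}\qquad\Longrightarrow\qquad\|Lu\|_T\le Cb\,\|u\|_T .
\end{equation}

\begin{proposition}\label{LIN}
Let $\mu$ be a Schwartz function, let $e$ be Diophantine, let $J_0(a)\ne0$ and assume \eqref{AVPEN}. There are $\omega_0\ge1$, $\delta_0\in(0,\frac12]$ and $C>0$ with the following property. If $\omega\ge\omega_0$, $0<\delta\le\delta_0$, $k\in\Zs$, $T>0$ and $\rho=S+K_k\rho$ in $L^2(0,T)$, then $\|\rho\|_T\le C\|S\|_T$.
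\end{proposition}

\begin{proof}
No constant in this proof depends on $\omega$, $\delta$ or $T$.

\textit{Step 1 -- High modes.} As $\Phi$ is a Schwartz function, Lemma~\ref{CURVE}(b) gives
\begin{equation}\label{KB}
|k||K_k(t,s)|+|\partial_tK_k(t,s)|\le C\jp{t-s}^{-\sigma-2}.
\end{equation}
By \eqref{YOUNG} there is $k_0$ such that $K_k$ has norm at most $\frac12$ for $|k|>k_0$. It remains to treat each of the finitely many modes with $|k|\le k_0$.

\textit{Step 2 -- The averaged kernel.} Let $K^0(t-s):=|k|^{-2}Mk\cdot\Phi((t-s)Mk)$. The Laplace transform of $K^0$ at $\lambda$ is
\[
-|k|^{-2}\LL_\mu\big(Mk/|Mk|,\lambda/|Mk|\big),
\]
which differs from $1$ for $\operatorname{Re}\lambda\ge0$ by \eqref{AVPEN}. We use the weighted Paley-Wiener theorem \cite[Ch.~2, Sect.~4]{gls}: if a kernel lies in $L^1(\RR_+,(1+t)^\sigma\dd t)$ and its Laplace transform omits the value $1$ on the closed right half-plane, then its resolvent kernel lies in the same space. Consequently
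\begin{equation}\label{RES}
\|u\|_T\le C\|u-K^0u\|_T .
\end{equation}

\textit{Step 3 -- The error of averaging.} With $\zeta:=\eta_k-\bar\eta_k$ we split $K_k-K^0=D_1+D_2$, where
\begin{align*}
|k|^2D_1(t,s)&=\eta_k'(s)\cdot\big[\Phi(\eta_k(t)-\eta_k(s))-\Phi((t-s)Mk)\big]+\big(\bar\eta_k'(s)-Mk\big)\cdot\Phi((t-s)Mk),\\
|k|^2D_2(t,s)&=\zeta'(s)\cdot\Phi((t-s)Mk).
\end{align*}
By Lemma~\ref{CURVE}(a), the two arguments of $\Phi$ differ by at most $C(\delta+\omega^{-1})\jp{t-s}$, and the segment joining them has distance at least $\frac12|j|(t-s)-C$ from the origin. Moreover $|\bar\eta_k'-Mk|\le C\delta$. Hence
\[
|D_1(t,s)|\le C(\delta+\omega^{-1})\jp{t-s}^{-\sigma-2}.
\]
The kernel $D_2$ is not small, but it oscillates. We apply it to $u:=K_k\rho$. Since $K_k(t,t)=0$, \eqref{KB} yields $\|u\|_T+\|u'\|_T\le C\|\rho\|_T$. As $u(0)=0$ and $\Phi(0)=0$, an integration by parts gives
\[
D_2u(t)=-|k|^{-2}\int_0^t\zeta(s)\cdot\partial_s\big[\Phi((t-s)Mk)\,u(s)\big]\dd s .
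\]
Since $|\zeta|\le C/\omega$, we obtain $\|D_2u\|_T\le C\omega^{-1}\|\rho\|_T$.

Finally, $u=K_k(S+u)$ means that $u-K^0u=K_kS+D_1u+D_2u$. By \eqref{RES},
\[
\|\rho\|_T\le\|S\|_T+\|u\|_T\le C\|S\|_T+C(\delta+\omega^{-1})\|\rho\|_T .
\]
The last term is absorbed if $\delta$ and $\omega^{-1}$ are small enough.
\end{proof}

\section{Nonlinear Landau damping in Sobolev spaces}

\subsection{Estimates for the profile and the density}

We fix $\mu$ and an admissible field as in Proposition~\ref{LIN}; constants may now depend on both. For a solution on $[0,T]$ we define
\[
\eps:=\|g(0)\|_N,\qquad d(t)^2:=\sum_{k\in\Zs}\big(|k|\jp t\big)^{2\sigma}|\rho_k(t)|^2,\qquad\DD:=\|d\|_{L^2(0,T)}.
\]
The function $d$ is bounded on $[0,T]$ by \eqref{PLANCH} and Lemma~\ref{CURVE}(b).

\begin{lemma}\label{ENERGY}
If $\eps\le1$ and $\DD\le1$, then for all $t\in[0,T]$,
\[
\|g(t)\|_{\sigma-2}\le C(\eps+\DD),\qquad\|g(t)\|_{\sigma+1}\le C(\eps+\DD)\jp t^{5/2}.
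\]
\end{lemma}

\begin{proof}
We have $\|E_f\|_{H^{\sigma+1}}\le C\jp t^{-\sigma}d$ and $|A(t)|\le t$. Therefore
\begin{equation}\label{UB}
\begin{aligned}
\sup_w\|\partial^\beta U(t,\cdot,w)\|_{L^2_z}&\le C\jp t^{1+|\beta|-\sigma}d&&\text{for }|\beta|\le\sigma+1,\\
\|\partial^\beta U(t)\|_{L^\infty}&\le C\jp t^{1+|\beta|-\sigma}d&&\text{for }|\beta|\le\sigma-1 .
\end{aligned}
\end{equation}
Let $r\in\{\sigma-2,\sigma+1\}$ and $|\alpha|\le r$. We apply $\partial^\alpha$ to \eqref{GEQ} and test with $\jp w^4\partial^\alpha g$. Since $U$ is divergence free, the transport term contributes at most $C\|U\|_\infty\|g\|_r^2$.

The commutator consists of the terms $\partial^\beta U\cdot\partial_{z,w}\partial^{\alpha-\beta}g$ with $0<\beta\le\alpha$. If $|\beta|\le\sigma-2$, the weighted $L^2$-norm of such a term is at most $C\jp t^{-1}d\,\|g\|_r$. If $|\beta|\ge\sigma-1$, which happens only for $r=\sigma+1$, then $|\alpha-\beta|\le2$. In this case the first line of \eqref{UB} and the embedding $H^2(\TT^3)\subset L^\infty$ give the bound $C\jp t^2d\,\|g\|_5$.

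The right-hand side of \eqref{GEQ} has $X^r$-norm at most $C\jp t^{1+r-\sigma}d$. Altogether,
\begin{align*}
\ddt\|g\|_{\sigma-2}&\le C\jp t^{-1}d\,\big(1+\|g\|_{\sigma-2}\big),\\
\ddt\|g\|_{\sigma+1}&\le C\jp t^{-1}d\,\|g\|_{\sigma+1}+C\jp t^2d\,\big(1+\|g\|_5\big).
\end{align*}
Since $\int_0^T\jp t^{-1}d\le C\DD$ and $\int_0^t\jp s^2d\le C\jp t^{5/2}\DD$, the assertion follows from Gronwall's lemma.
\end{proof}

By the usual iteration, these energy inequalities and the bound $d\le C\|g\|_\sigma$ also give local existence and uniqueness in $X^N$. A solution can be continued as long as $\|g\|_N$ stays bounded.

\begin{lemma}\label{DENS}
If $\eps\le1$ and $\DD\le1$, then $\DD\le C\eps+C(\eps+\DD)\DD$.
\end{lemma}

\begin{proof}
We apply Proposition~\ref{LIN} to \eqref{VOLT}, multiply by $|k|^\sigma$ and take the $\ell^2$-norm in $k$. The initial datum contributes at most $C\eps$ by Lemma~\ref{CURVE}(b),(c) and \eqref{PLANCH}. It remains to bound $(|k|\jp t)^\sigma Q_k(t)$ in $\ell^2_kL^2_t$.

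We abbreviate $m:=k-\ell$ and $\xi:=\eta_k(t)-\eta_\ell(s)$. Then
\begin{equation}\label{SHIFT}
|\eta_k(t)-\eta_k(s)|\le|\xi|+s|m|,
\end{equation}
and $|k|\jp t\le C|\ell|\jp s+C\jp{m,\xi}$ by Lemma~\ref{CURVE}(b). Hence $(|k|\jp t)^\sigma|Q_k(t)|\le C(Q^1_k(t)+Q^2_k(t))$ with
\begin{align*}
Q^1_k(t)&:=\sum_\ell\int_0^t\frac{|\xi|+s|m|}{|\ell|}\,|\hat g(s,m,\xi)|\,\big(|\ell|\jp s\big)^\sigma|\rho_\ell(s)|\dd s,\\
Q^2_k(t)&:=\sum_\ell\int_0^t\jp s\,|\rho_\ell(s)|\,\jp{m,\xi}^{\sigma+1}|\hat g(s,m,\xi)|\dd s .
\end{align*}

\textit{The term $Q^1$.} This term contains the echoes. We have
\[
\frac{|\xi|+s|m|}{|\ell|}\le C|\ell|\jp{m,\xi}^7 .
\]
This is trivial for $m=0$ and follows from Proposition~\ref{NORES} for $m\neq0$. By \eqref{PLANCH} and Lemma~\ref{ENERGY}, $|\hat g(s,m,\xi)|\le C(\eps+\DD)\jp{m,\xi}^{2-\sigma}$. As $\sigma\ge16$, the kernel acting on $(|\ell|\jp s)^\sigma|\rho_\ell(s)|$ is thus bounded by $C(\eps+\DD)$ times
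\[
\Gamma(k,t,\ell,s):=|\ell|\,\jp{k-\ell}^{-5}\,\jp{\eta_k(t)-\eta_\ell(s)}^{-2}.
\]
Lemma~\ref{CURVE}(c) and $|\ell|\le C|k|\jp{k-\ell}$ show that
\[
\sup_{k,t}\sum_\ell\int_0^\infty\Gamma\dd s+\sup_{\ell,s}\sum_k\int_0^\infty\Gamma\dd t\le C\sum_{m\in\ZZ^3}\jp m^{-4}<\infty .
\]
Schur's test yields $\|Q^1\|_{\ell^2L^2}\le C(\eps+\DD)\DD$.

\textit{The term $Q^2$.} For fixed $\ell$ and $s$, Lemma~\ref{CURVE}(c) and \eqref{PLANCH} give
\[
\sum_{k\in\Zs}\int_0^\infty\jp{m,\xi}^{2\sigma+2}|\hat g(s,m,\xi)|^2\dd t\le C\|g(s)\|_{\sigma+1}^2 .
\]
We also have $\sum_\ell|\rho_\ell(s)|\le C\jp s^{-\sigma}d(s)$. By Minkowski's inequality and Lemma~\ref{ENERGY},
\[
\|Q^2\|_{\ell^2L^2}\le C(\eps+\DD)\int_0^T\jp s^{7/2-\sigma}d(s)\dd s\le C(\eps+\DD)\DD .\qedhere
\]
\end{proof}

\subsection{The damping theorem}

\begin{theorem}\label{MAIN}
Let $N\ge17$, let $\mu$ be a Schwartz function, let $e$ be Diophantine and $J_0(a)\neq0$, and assume \eqref{AVPEN}. Let $B$ be the field \eqref{FIELD} with $\omega\ge\omega_0$ and $0<\delta\le\delta_0$ as in Proposition~\ref{LIN}. Then there are $\eps_0,C>0$ such that for every $\mathring f$ with $\eps:=\|\mathring f-\mu\|_N\le\eps_0$, the problem \eqref{VPB} has a unique global solution. Its electric field and its profile \eqref{PROF} satisfy
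\[
\|E_f(t)\|_{L^\infty}\le C\eps\jp t^{3-N},\qquad\|g(t)\|_{N-3}\le C\eps,\qquad t\ge0,
\]
and $g(t)$ converges in $X^{N-4}$ as $t\to\infty$.
\end{theorem}

\begin{proof}
The quantity $\DD$ depends continuously on $T$ and tends to zero with $T$. If $\eps_0$ is small, Lemma~\ref{DENS} and a continuity argument show that $\DD\le C\eps$ throughout the interval of existence. By Lemma~\ref{ENERGY}, $\|g\|_N$ cannot blow up in finite time. So the solution is global, and $\|g(t)\|_{N-3}\le C\eps$.

Now \eqref{PLANCH} and Lemma~\ref{CURVE}(b) give $|\rho_k(t)|\le C\eps(|k|\jp t)^{3-N}$, which implies the bound on $E_f$. Finally, \eqref{GEQ} and \eqref{UB} yield $\|\partial_tg\|_{N-4}\le C\jp t^{-2}d(t)$, and this is integrable on $(0,\infty)$.
\end{proof}

\begin{corollary}\label{COR}
Let $\mu$ be a Schwartz function.
\begin{itemize}
\item[\textnormal{(a)}] If $\mu$ has at least one stable direction, then the conclusion of Theorem~\ref{MAIN} holds for some field of the form \eqref{FIELD}.
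\item[\textnormal{(b)}] If $\mu$ satisfies \eqref{PEN}, then it holds for $B(t)=-\frac\delta2(1+t)^{-3/2}e$ with any Diophantine $e$ and any sufficiently small $\delta>0$.
\end{itemize}
\end{corollary}

\begin{proof}
\textit{Item} (a): The stable directions form an open set. We can therefore choose a stable Diophantine $e$ with $e\cdot k\neq0$ for all $k\in\Zs$. Condition \eqref{AVPEN} is automatic if $|k|^2>\sup|\LL_\mu|$. For each of the finitely many remaining $k$, the vector $Mk/|Mk|$ tends to $e$ or $-e$ as $j\to0$, so it is a stable direction for small $j$. Hence \eqref{AVPEN} holds if $a$ is close to a zero of $J_0$ without being one.

\textit{Item} (b): For $a=0$ we have $M=I$, and \eqref{AVPEN} coincides with \eqref{PEN}.
\end{proof}

\begin{remark}
Consider the two-stream equilibrium with $\hat\mu(\xi)=\varrho\,\mathrm e^{-|\xi|^2/2}\cos(V\xi_1)$, that is, two Maxwellian beams with velocities $\pm Ve_1$. We have $\LL_\mu(e_1,0)=\varrho\,(-V^{-2}+O(V^{-4}))$. If $V$ and then $\varrho$ are large, this is less than $-1$. Then $1+\LL_\mu(e_1,\lambda)$ vanishes for some $\lambda>0$, and \eqref{VP} has a growing mode. Nevertheless $e_2$ is stable by Lemma~\ref{LSTAB}(b), so Corollary~\ref{COR}(a) applies. It applies in the same way to bump-on-tail equilibria, to any finite number of Maxwellian beams with velocities in a common plane through the origin, and to ring distributions that are Maxwellian along their axis.
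\end{remark}

\section{Equilibria without a stable direction}

A magnetic force leaves the speed of each particle unchanged, so on its own it can only rearrange $\mu$ on the spheres $|v|=\text{const}$. We show that such a rearrangement can always create a stable direction, and that a suitable field carries it out while the electric field stays small.

\subsection{Twists in velocity space}

For $i\in\{1,3\}$ let $O_i(\phi)$ be the rotation by the angle $\phi$ about $e_i$. For $\alpha>0$ we call the map
\[
\Theta_{i,\alpha}(v):=O_i(\alpha v_i)\,v
\]
a \emph{twist}. It is a diffeomorphism that preserves the volume and $|v|$, and its derivatives grow at most polynomially. We also define
\[
\Av_ip(v):=\frac1{2\pi}\int_0^{2\pi}p(O_i(\phi)v)\dd\phi,\qquad
[p]:=\int_{\RR^3}\frac{|\hat p(\xi)|}{|\xi|}\dd\xi=\int_{\Sph}\int_0^\infty\tau|\hat p(\tau n)|\dd\tau\dd n .
\]

\begin{proposition}\label{TWIST}
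For every positive Schwartz function $\mu$ there is a finite composition $\Theta$ of twists such that $\mu\circ\Theta$ has a stable direction.
\end{proposition}

\begin{proof}
\textit{Step 1 -- One twist.} We claim that for every Schwartz function $p$,
\begin{equation}\label{ONE}
[\,p\circ\Theta_{i,\alpha}-\Av_ip\,]\le C(p)/\alpha .
\end{equation}
Expand $p(O_i(\phi)v)=\sum_{l\in\ZZ}\mathrm e^{il\phi}p_l(v)$, so that $p_0=\Av_ip$. Two integrations by parts in $\phi$ give $|\hat p_l(\xi)|\le Cl^{-2}\jp\xi^{-4}$ for $l\ne0$. The Fourier transform of $p\circ\Theta_{i,\alpha}-\Av_ip$ is $\sum_{l\neq0}\hat p_l(\xi-l\alpha e_i)$. By Newton's theorem for radial densities, $\int\jp{\xi-y}^{-4}|\xi|^{-1}\dd\xi\le C/|y|$. This proves \eqref{ONE}.

\textit{Step 2 -- Many twists.} The norm $[\,\cdot\,]$ is invariant under rotations, so $[\Av_ip]\le[p]$. Consequently
\[
[\,p\circ\Theta_{i,\alpha}-\Av_i\tilde p\,]\le C(p)/\alpha+[\,p-\tilde p\,]
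\]
for any Schwartz functions $p,\tilde p$. Choosing the parameters $\alpha$ one after the other, we see that for every $l\ge 1$ the function $(\Av_1\Av_3)^l\mu$ can be approximated in $[\,\cdot\,]$ by functions $\mu\circ\Theta$, where $\Theta$ is a finite composition of twists.

The operators $\Av_1$ and $\Av_3$ are orthogonal projections in $H^1(\RR^3)$, and their common fixed points are the radial functions. By von Neumann's theorem \cite{vn}, the alternating products of two orthogonal projections converge strongly to the projection onto the intersection of their ranges. Hence $(\Av_1\Av_3)^l\mu$ converges in $H^1$ to the spherical mean $\bar\mu$ of $\mu$. The Cauchy-Schwarz inequality gives $[p]\le C\|p\|_{H^1}$. So $[\mu\circ\Theta-\bar\mu]$ can be made arbitrarily small.

\textit{Step 3 -- A stable direction.} The Schwartz function $\bar\mu$ is radial and positive. By Lemma~\ref{LSTAB} there is $c>0$ with $\big||k|^2+\LL_{\bar\mu}(n,\lambda)\big|\ge c$ for all $k$, $n$ and $\lambda$. Choose $\Theta$ such that $p:=\mu\circ\Theta-\bar\mu$ satisfies $[p]<4\pi c$. Then $\int_0^\infty\tau|\hat p(\tau n)|\dd\tau<c$ for some $n\in\Sph$. For this $n$ we have $|\LL_{\mu\circ\Theta}(n,\lambda)-\LL_{\bar\mu}(n,\lambda)|<c$ for all $\lambda$, so $n$ is a stable direction of $\mu\circ\Theta$.
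\end{proof}

\subsection{Realization of twists by helical pulses}

For fields that depend on $x$, spatial derivatives of $v\times B$ cost a factor $|v|$. We therefore use the stronger norms
\[
\|g\|_{r,\Lambda}^2:=\sum_{|\alpha|\le r}\|\mathrm e^{\Lambda\jp v}\partial_{x,v}^\alpha g\|_{L^2}^2 .
\]
Let $\mathcal E$ be the class of functions $\mu(v)$ for which all these norms are finite. It is invariant under twists.

\begin{proposition}\label{PULSE}
Let $\mu\in\mathcal E$ and let $\Theta$ be a finite composition of twists. There are $\Lambda,h_0,C>0$ with the following property. For every $h\in(0,h_0]$ there are a time $T\le C$ and a smooth, divergence free field $B$ on $[0,T]\times\TT^3$ such that, whenever $\|\mathring f-\mu\|_{N,\Lambda}\le h$, the solution of \eqref{VPB} exists on $[0,T]$ and satisfies
\[
\sup_{t\le T}\|E_f(t)\|_{L^\infty}+\|f(T)-\mu\circ\Theta\|_N\le Ch .
\]
\end{proposition}

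\begin{proof}
\textit{Step 1 -- An approximate solution.} Let $b(y):=(\cos y,\sin y,0)$, and let $H(y)$ be the rotation by $\pi$ about $b(y)$. Then
\[
(H(y)v)_3=-v_3,\qquad H(y)H(y')=O_3(2y-2y').
\]
Fix $\chi\in C_c^\infty(0,1)$ with integral $1$. A \emph{pulse} on $[t_0,t_0+h]$ is the divergence free field
\[
B(t,x)=\frac\pi h\,\chi\Big(\frac{t-t_0}h\Big)\,b(x_3).
\]
During a pulse we let a function $F$ evolve by $\partial_tF+(v\times B)\cdot\partial_vF=0$. This rotates the velocities at each point $x$. So it does not change $\rho_F$, and it takes $F(x,v)$ to $F(x,H(x_3)v)$. Between the pulses we set $B=0$ and let $F$ evolve by $\partial_tF+v\cdot\partial_xF=0$.

Start from a homogeneous state $p(v)$. After one pulse and a free flight of duration $\tau$,
\[
F=p\big(H(x_3-\tau v_3)\,v\big).
\]
For fixed $v_3$ the matrix $H(x_3-\tau v_3)$ acts orthogonally on $(v_1,v_2)$. Hence $\rho_F$ is constant and $E_F=0$. If a second pulse is applied at $\tau=\alpha/2$, we arrive at
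\[
F=p\big(H(x_3+\alpha v_3/2)H(x_3)\,v\big)=p\big(O_3(\alpha v_3)v\big)=p\circ\Theta_{3,\alpha}(v).
\]
A cyclic permutation of the coordinates produces $\Theta_{1,\alpha}$ in the same way.

By concatenation we obtain $T$, $B$ and $F$ with $F(0)=\mu$, $F(T)=\mu\circ\Theta$ and $E_F\equiv0$. The pulses occupy a set $P\subset[0,T]$ of measure at most $Ch$. The quantities $T$, $\int_0^T\|B(t)\|_{C^N}\dd t$ and $\sup_t\|F(t)\|_{r,\Lambda}$, for any fixed $r$ and $\Lambda$, are bounded independently of $h\le1$.

\textit{Step 2 -- The error.} The difference $u:=f-F$ solves
\[
\partial_tu+v\cdot\partial_xu+(E_u+v\times B)\cdot\partial_vu=-E_u\cdot\partial_vF-\mathbf 1_P(t)\,v\cdot\partial_xF .
\]
We estimate $u$ in the norm $\|\cdot\|_{N,\Lambda(t)}$, where
\[
\Lambda(t):=1+C_0\int_t^T\|B(s)\|_{C^N}\dd s .
\]
The operator $(v\times B)\cdot\partial_v$ is skew-symmetric with respect to every radial weight. Its commutator with $\partial^\alpha$, $|\alpha|\le N$, applied to $u$, is bounded pointwise by
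\[
C\|B(t)\|_{C^N}\jp v\sum_{|\beta|\le N}|\partial^\beta u| .
\]
If $C_0=C_0(N)$ is large enough, this contribution is dominated by the negative term that comes from $\Lambda'(t)$. The number $\Lambda:=\Lambda(0)$ does not depend on $h$.

The remaining terms are estimated as in Lemma~\ref{ENERGY}, using $\|E_u\|_{H^{N+1}}\le C\|u\|_{N,1}$ and the bounds on $F$. For $Y(t):=\|u(t)\|_{N,\Lambda(t)}$ we obtain
\[
Y'\le C\big(Y+Y^2+\mathbf 1_P\big),\qquad Y(0)\le h,
\]
with $C$ independent of $h$. The same energy estimate provides local existence and continuation. For small $h_0$, Gronwall's lemma shows that the solution exists on $[0,T]$ with $Y\le Ch$. Since $E_f=E_u$, the proof is complete.
\end{proof}

\subsection{Damping near an arbitrary equilibrium}

\begin{theorem}\label{ALL}
Let $N\ge17$, let $\mu\in\mathcal E$ be positive and let $\nu>0$. There are numbers $T,\Lambda,\eps_0>0$, a finite composition $\Theta$ of twists and a bounded, divergence free field $B$, all independent of the initial datum, such that the following holds.
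\begin{itemize}
\item[\textnormal{(a)}] $B$ is smooth on $[0,T]\times\TT^3$, and $t\mapsto B(T+t)$ has the form \eqref{FIELD} for $t>0$.
\item[\textnormal{(b)}] For every $\mathring f$ with $\|\mathring f-\mu\|_{N,\Lambda}\le\eps_0$, the problem \eqref{VPB} has a unique global solution, and
\[
\|E_f(t)\|_{L^\infty}\le\nu\,\jp t^{3-N}\qquad\text{for all }t\ge0 .
\]
\item[\textnormal{(c)}] As $t\to\infty$, the function $f(T+t,z+A(t)w,R(t)w)$ converges in $X^{N-4}$ to a limit whose distance from $\mu\circ\Theta$ is at most $\nu$.
\end{itemize}
\end{theorem}

\begin{proof}
We first choose $\Theta$ by Proposition~\ref{TWIST}. Corollary~\ref{COR}(a), applied to $\mu\circ\Theta$, then provides a field of the form \eqref{FIELD} and a neighbourhood of $\mu\circ\Theta$ in $X^N$ on which Theorem~\ref{MAIN} holds. Neither depends on the parameter $h$ of Proposition~\ref{PULSE}.

We use the field of Proposition~\ref{PULSE} on $[0,T]$ and the uniform field afterwards, and we set $\eps_0:=h$. If $h$ is small, $f(T)$ lies in the neighbourhood above. Therefore the solution is global, and
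\[
\|E_f(t)\|_{L^\infty}\le Ch\quad\text{for }t\le T,\qquad
\|E_f(t)\|_{L^\infty}\le Ch\jp{t-T}^{3-N}\quad\text{for }t\ge T .
\]
Moreover the profile converges in $X^{N-4}$ to a limit of norm at most $Ch$. Since $C$ and an upper bound for $T$ are independent of $h$, all assertions follow for sufficiently small $h$.
\end{proof}

\end{document}
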